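\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\theoremstyle{definition}
\newtheorem{Remark}[Prop]{Remark}
\newtheorem*{setting}{Setting}

\newcommand{\C}{\mathbf{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\nuL}{\nu^{\mathrm{L}}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\setcounter{tocdepth}{1}

\title{Finite maps and plurisubharmonic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boucksom, Favre and Jonsson
that compares four measurements of a plurisubharmonic singularity:
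Lelong numbers on modifications, multiplier ideals, relative types and
generalized Lelong numbers. The proof tests the singularity against the
weights $\log|F|$, where $F$ is a finite holomorphic map, and applies
the maximum principle on the preimages of lines. It needs no valuation
spaces, no intersection theory of divisors and no strong openness, and
only curves are desingularized. It also gives the theorem with
inequalities in place of equalities, and shows that blow-ups of points
suffice in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The purpose of this note is to prove the main theorem of~\cite{BFJ}
directly from Demailly's approximation theorem and some classical local
analytic geometry.

Let $u$ be a plurisubharmonic (psh) germ at the origin of $\C^n$,
$n\ge1$. We write $u\preceq v$ if $u\le v+O(1)$ near $0$. The
\emph{Lelong number} $\nuL(u,0)$ is the largest $c\ge0$ such that
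$u\preceq c\log|z|$. The theorem says that the Lelong numbers of the
pull-backs of $u$ to all modifications determine several other
invariants of its singularity.

\begin{thmA}[Boucksom--Favre--Jonsson]
For psh germs $u$ and $v$ at $0\in\C^n$, the first three conditions
below are equivalent, and each of them implies the fourth.
\begin{enumerate}
\item $\nuL(u\circ\pi,p)=\nuL(v\circ\pi,p)$ for every proper
modification $\pi:X_\pi\to\C^n$ above $0$ and every $p\in\pi^{-1}(0)$.
\item $\cJ_+(tu)=\cJ_+(tv)$ for every $t>0$.
\item $\sigma(u,\varphi)=\sigma(v,\varphi)$ for every tame maximal psh
weight $\varphi$.
\item $\nu_\varphi(u)=\nu_\varphi(v)$ for every tame psh weight
$\varphi$.
\end{enumerate}
\end{thmA}

The terminology is that of~\cite{BFJ}. A modification \emph{above $0$}
has smooth source and is an isomorphism over $\C^n\setminus\{0\}$. The
\emph{multiplier ideal} $\cJ(u)$ consists of the holomorphic germs $f$
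for which $|f|^2e^{-2u}$ is integrable near $0$, and
$\cJ_+(u)=\bigcup_{s>1}\cJ(su)$.

A \emph{psh weight} is a psh germ $\varphi$ such that $e^\varphi$ is
continuous and vanishes exactly at $0$. It is \emph{maximal} if
$(dd^c\varphi)^n$ is a point mass at $0$. It is \emph{tame}, with
constant $C>0$, if $\log|f|\preceq(t-C)\varphi$ for all $t>0$ and all
$f\in\cJ(t\varphi)$. The \emph{relative type}~\cite{R06} and the
\emph{generalized Lelong number}~\cite{D87} are
\[
\sigma(u,\varphi)=\sup\{c\ge0:\ u\preceq c\varphi\},\qquad
\nu_\varphi(u)=\bigl(dd^cu\wedge(dd^c\varphi)^{n-1}\bigr)\{0\}.
\]

\[\diamond\]

We prove a one-sided statement, with an extra integrability condition
through which the argument passes.

\begin{thmAp}
For psh germs $u$ and $v$ at $0\in\C^n$, conditions $(0')$--$(3')$ below
are equivalent, and each of them implies $(4')$.
\begin{itemize}
\item[$(0')$] $e^{2(su-tv)}$ is integrable near $0$ whenever $s>t>0$.
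\item[$(1')$] $\nuL(u\circ\pi,p)\ge\nuL(v\circ\pi,p)$ for every proper
modification $\pi$ above $0$ and every $p\in\pi^{-1}(0)$.
\item[$(2')$] $\cJ_+(tu)\subset\cJ_+(tv)$ for every $t>0$.
\item[$(3')$] $\sigma(u,\varphi)\ge\sigma(v,\varphi)$ for every tame
maximal psh weight $\varphi$.
\item[$(4')$] $\nu_\varphi(u)\ge\nu_\varphi(v)$ for every tame psh
weight $\varphi$.
\end{itemize}
The same is true if $(1')$ is required only for compositions of
blow-ups of points.
\end{thmAp}

Let us describe the proof. If $F:(\C^n,0)\to(\C^n,0)$ is a finite map,
then $\log|F|$ is a tame maximal weight, and multiples of such weights
approximate every tame weight. So we never have to construct any other
weight. There are then three steps.

First, the curves $F^{-1}(L)$, where $L$ is a line through $0$, fill a
neighborhood of the origin. On each of them $u-c\log|F|$ is subharmonic
away from $0$. Blowing up points along the curve gives a bound at $0$,
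and the maximum principle makes this bound independent of $L$. This
proves $(1')\Rightarrow(3')$.

Second, we apply $(3')$ to the ideals $\cJ(tv)+\fm^N$, where $\fm$ is
the maximal ideal. The resulting estimates have constants that depend on
$N$. Orders of vanishing along arcs do not see these constants, so we
can let $N\to\infty$. This proves $(3')\Rightarrow(0')$.

Third, $(1')$, $(2')$ and $(4')$ all follow from $(0')$ by the convexity
of the exponential function.

\[\diamond\]

The two-dimensional theory is due to Favre and Jonsson~\cite{FJ1,FJ2}.
The proof of Theorem~A in~\cite{BFJ} uses Hironaka's theorem to describe
a space of valuations, and attaches to $u$ a function on that space. It
treats (2) by valuative multiplier ideals, (3) by constructing an
extremal weight for each quasi-monomial valuation, and (4) by an
intersection theory of nef Weil divisors. A more direct account of the
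link between divisorial valuations and multiplier ideals, still based on
log resolutions, is in~\cite[Appendix~B]{BBJ}. Bao, Guan, Mi and
Yuan~\cite[\S1.2]{BGMY} gave an analytic proof that inclusions of
multiplier ideals are equivalent to inequalities of types relative to
their Zhou weights. That proof relies on the strong openness theorem
$\cJ_+=\cJ$ of Guan and Zhou~\cite{GZ}, and the connection with (1) is
taken there from~\cite{BFJ}. None of these tools is used here.

Several of our ingredients come from earlier work.
Lemma~\ref{l:weights}, which we reprove, combines
\cite[Lemmas~5.9 and~5.10]{BFJ} with \cite[Proposition~3.3]{R13}.
Rashkovskii's paper~\cite{R13}, which tests singularities against
analytic weights, is the closest to ours in spirit. Finite maps and the
push-forward $F_*u$ are used for generalized Lelong numbers
in~\cite{FJ1,BFJ}. Proposition~\ref{p:mult} is a form of the H\"older
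argument of Demailly and Koll\'ar~\cite[proof of Theorem~4.2]{DK}.
Bounds like~\eqref{e:goal} were obtained by other means
in~\cite{Kim,BGMY}. The simplification comes from the two arguments with
curves in Section~\ref{s:curves}, and from Lemma~\ref{l:jensen}, which
handles (1) and (4) together. The valuative theory of~\cite{BFJ} has its
own interest, and we neither use nor reprove the integral formula on the
valuation space given in Theorem~B of that paper.

\[\diamond\]

\noindent{\bf Organization of the paper.}
Section~\ref{s:weights} states the results that we quote and compares
tame weights with finite maps. Section~\ref{s:curves} contains the first
two steps above. Section~\ref{s:int} contains the third, and ends with
the proof of Theorems~A and~A$'$.

\begin{setting}
Psh germs are not identically $-\infty$. We normalize $dd^c$ by
$(dd^c\log|z|)^n=\delta_0$, and $\lambda$ is Lebesgue measure. The ring
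of holomorphic germs at $0$ is $\cO$. For an ideal $\fa=(g_1,\dots,g_r)$
of $\cO$ we put $|\fa|=(\sum|g_i|^2)^{1/2}$; another choice of
generators changes $\log|\fa|$ by $O(1)$. An \emph{arc} is a holomorphic
germ $\gamma:(\C,0)\to(\C^n,0)$. We write $\ord_\gamma f\in[0,\infty]$
for the order of $f\circ\gamma$ at $0$, and
$\ord_\gamma\fa=\min_i\ord_\gamma g_i$.

A \emph{finite map} is a holomorphic germ $F:(\C^n,0)\to(\C^n,0)$ with
$F^{-1}(0)=\{0\}$. It has arbitrarily small representatives $F:U\to B$
that are proper branched coverings of a ball centered at $0$. The number
of sheets is the \emph{degree} of $F$. The Jacobian determinant of $F$
is denoted by $JF$.
\end{setting}

\section{Weights and finite maps}\label{s:weights}

\subsection{Classical results}
We quote five facts. Only the first involves $L^2$ estimates, through
the Ohsawa--Takegoshi theorem.

\begin{itemize}
\item[(F1)] \emph{Demailly's inequality}
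(\cite{D92}; see also \cite[Theorem~4.2 and its proof]{DK}).
Every psh germ $u$ satisfies $u\preceq\log|\cJ(u)|$.

\item[(F2)] \emph{Reduction of ideals}
(\cite{NR}; see also \cite[Ch.~VIII, \S10]{Dbook}).
If the zero set of an ideal $\fa\subset\cO$ is $\{0\}$, then
$\log|\fa|=\log|F|+O(1)$ for some finite map $F$. The components of $F$
are $n$ generic linear combinations of generators of $\fa$.

\item[(F3)] \emph{The arc criterion} \cite[Th\'eor\`eme~2.1]{LT}.
Let $f\in\cO$ and let $\fa$ be a nonzero ideal. If
$\ord_\gamma f\ge\ord_\gamma\fa$ for every arc $\gamma$, then
$\log|f|\preceq\log|\fa|$.

\item[(F4)] \emph{Desingularization of curves} \cite[Ch.~1]{Kol}.
An irreducible germ of curve at $0\in\C^n$ has smooth strict transform
after finitely many blow-ups of points lying over $0$.

\item[(F5)] \emph{Generalized Lelong numbers}
\cite[Ch.~III, \S\S5, 7, 9]{Dbook}.
If $\varphi\preceq\psi$ are psh weights, then
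$\nu_\varphi(u)\ge\nu_\psi(u)$. If $F$ is a finite map, then
$\nu_{\log|F|}(u)=\nuL(F_*u,0)$, where $F_*u$ is the psh germ
$w\mapsto\sum_{F(z)=w}u(z)$, preimages being counted with multiplicity.
\end{itemize}

We also use the basic fact that $\nuL(u,0)$ is the limit, as $r\to0$, of
the mean value of $u$ on $B_r=\{|z|<r\}$ divided by $\log r$. Note that
$\nu_{c\varphi}=c^{n-1}\nu_\varphi$ for $c>0$, by definition.

\subsection{Tame weights}

\begin{Lemma}\label{l:weights}\leavevmode
\begin{itemize}
\item[(i)] If $F$ is a finite map, then $\log|F|$ is a maximal psh
weight, and it is tame with constant $n$.
\item[(ii)] If $\varphi$ is a tame psh weight and $0<\e<1$, then there
are a finite map $F$ and $c>0$ such that
$\varphi\preceq c\log|F|\preceq(1-\e)\varphi$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Away from $0$, the form $dd^c\log|F|$ is pulled back from
$\mathbf{P}^{n-1}$, so its $n$-th power vanishes. Thus $(dd^c\log|F|)^n$
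is a point mass at $0$, whose mass is the degree of $F$.

Since $F$ is Lipschitz, there is $\delta>0$ such that $|F|\le2|F(z)|$ on
the ball $D_z$ of center $z$ and radius $\delta|F(z)|$, for all small
$z\ne0$. If $f\in\cJ(t\log|F|)$, the mean value inequality gives, for
small $z\neq0$,
\[
|f(z)|^2\le\frac{(2|F(z)|)^{2t}}{\lambda(D_z)}
\int_{D_z}|f|^2|F|^{-2t}\,d\lambda=O\bigl(|F(z)|^{2(t-n)}\bigr).
\]

(ii) Let $C$ be a tameness constant for $\varphi$ and put $t=C/\e$.
By (F1) and tameness,
\[
\varphi\preceq t^{-1}\log|\cJ(t\varphi)|\preceq(1-\e)\varphi .
\]
Hence the zero set of $\cJ(t\varphi)$ is $\{0\}$, and (F2) applies.
\end{proof}

\section{Relative types and curves}\label{s:curves}

\subsection{From Lelong numbers to relative types}

\begin{Prop}\label{p:types}
Assume that $(1')$ holds for compositions of blow-ups of points. Then
$\sigma(u,\varphi)\ge\sigma(v,\varphi)$ for every tame psh weight
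$\varphi$, maximal or not.
\end{Prop}

\begin{proof}
It suffices to show that, for every finite map $F$ and every $a>0$,
\begin{equation}\label{e:transfer}
v\preceq a\log|F|\quad\Longrightarrow\quad u\preceq a\log|F|.
\end{equation}
Indeed, suppose $v\preceq s\varphi$ with $s>0$, and take $F$ and $c$ as
in Lemma~\ref{l:weights}~(ii). Then $v\preceq sc\log|F|$,
so~\eqref{e:transfer} gives $u\preceq sc\log|F|\preceq s(1-\e)\varphi$.
Letting $\e\to0$ we get $\sigma(u,\varphi)\ge s$.

Assume therefore that $v\preceq a\log|F|$.

\smallskip
\emph{A bound along each curve.}
Consider an irreducible germ of curve at $0$. By (F4), a composition
$\pi_0$ of blow-ups of points makes its strict transform smooth. Choose
coordinates $(x,y)\in\C\times\C^{n-1}$, centered at the point of the
strict transform over $0$, in which the strict transform is $\{y=0\}$.
Then $\gamma(x)=\pi_0(x,0)$ is the normalization of the curve. Let
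$m<\infty$ be the order of $F\circ\gamma$ at $0$.

Blow up $m$ more times, each time at the point of the strict transform
over $0$. In the chart containing the new strict transform, each of
these blow-ups is the map $(x,y)\mapsto(x,xy)$. So the total composition
is $\pi(x,y)=\pi_0(x,x^my)$ near the origin $p$ of the last chart, and
\[
F\circ\pi(x,y)=F\circ\gamma(x)+O(|x|^m)=O(|x|^m).
\]
It follows that $\nuL(v\circ\pi,p)\ge am$. By hypothesis
$\nuL(u\circ\pi,p)\ge am$ as well, that is,
$u\circ\pi\le am\log|(x,y)|+O(1)$. Setting $y=0$ we obtain
\begin{equation}\label{e:branch}
u\circ\gamma\le am\log|x|+O(1)=a\log|F\circ\gamma|+O(1).
\end{equation}

\smallskip
\emph{A uniform bound.}
Take a proper representative $F:U\to B$ such that $u$ is bounded above
on $U$. After multiplying $F$ by a constant and subtracting a constant
from $u$, we may assume that $B$ is the unit ball and that $u\le0$.

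Let $L\subset\C^n$ be a complex line through $0$. The set $F^{-1}(L)$ is
defined by $n-1$ equations and is finite over $L\cap B$, so it has pure
dimension one. Let $\rho:S\to F^{-1}(L)$ be its normalization. The
Riemann surface $S$ has no compact component, because $\rho:S\to\C^n$
has finite fibers. We regard $F\circ\rho$ as a proper holomorphic
function from $S$ to the unit disc $L\cap B$. Then $\log|F\circ\rho|$ is
harmonic outside the finite set $\rho^{-1}(0)$, so
\[
h=u\circ\rho-a\log|F\circ\rho|
\]
is subharmonic there (we allow $h\equiv-\infty$ on a component).

By~\eqref{e:branch}, applied to each branch of $F^{-1}(L)$ at $0$, the
function $h$ is bounded above near $\rho^{-1}(0)$. It therefore extends
to a subharmonic function on $S$. At infinity in $S$ we have
$|F\circ\rho|\to1$, hence $\limsup h\le0$. The maximum principle gives
$h\le0$. The sets $F^{-1}(L)$ cover $U$, so $u\le a\log|F|$ on $U$.
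\end{proof}

\subsection{From relative types to integrability}

\begin{Prop}\label{p:int}
Condition $(3')$ implies $(0')$.
\end{Prop}

\begin{proof}
Fix $s>t>0$ and put $\fa=\cJ(tv)$, which is nonzero by (F1). Since
$|\fa|^2e^{-2tv}$ is integrable near $0$, it is enough to prove that
\begin{equation}\label{e:goal}
su\preceq\log|\fa|.
\end{equation}
This is clear if $\fa=\cO$, so assume $\fa\subset\fm$. Fix an integer
$k\ge1$ such that $(k+n)/(ks)<1/t$, and let $f\in\cJ(ksu)$.

For each $N\ge1$, (F2) provides a finite map $F_N$ such that
\[
\log|F_N|=\log|\fa+\fm^N|+O(1)=\log\bigl(|\fa|+|z|^N\bigr)+O(1).
\]
By (F1) we have $tv\preceq\log|\fa|\preceq\log|F_N|$. The weight
$\log|F_N|$ is tame and maximal by Lemma~\ref{l:weights}~(i), so $(3')$
gives $\sigma(u,\log|F_N|)\ge1/t$. By the choice of $k$, this implies
$ksu\preceq(k+n)\log|F_N|$. Thus $f\in\cJ((k+n)\log|F_N|)$, and
Lemma~\ref{l:weights}~(i) yields
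\[
\log|f|\preceq k\log\bigl(|\fa|+|z|^N\bigr).
\]

Restricting to an arc $\gamma$, we get
$\ord_\gamma f\ge k\min\{\ord_\gamma\fa,N\}$. This holds for every $N$,
so $\ord_\gamma f\ge\ord_\gamma\fa^k$. By (F3),
$\log|f|\preceq\log|\fa^k|=k\log|\fa|+O(1)$. We apply this to finitely
many generators $f$ of $\cJ(ksu)$ and use (F1) once more:
\[
ksu\preceq\log|\cJ(ksu)|\preceq k\log|\fa|.
\]
This is~\eqref{e:goal}.
\end{proof}

\section{Consequences of integrability}\label{s:int}

\subsection{Multiplier ideals}

\begin{Prop}\label{p:mult}
Conditions $(0')$ and $(2')$ are equivalent.
\end{Prop}

\begin{proof}
Assume $(2')$ and let $s>t>0$. Then
$\cJ(su)\subset\cJ_+(tu)\subset\cJ_+(tv)\subset\cJ(tv)$. By (F1),
$su\preceq\log|\cJ(tv)|$, so $e^{2(su-tv)}$ is integrable near $0$.

Assume $(0')$ and let $s>t>0$. Choose $\theta\in(0,1)$ with
$(1-\theta)s>t$, and put $s'=(1-\theta)s/\theta$ and $t'=t/\theta$. Then
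$s'>t'$ and, almost everywhere,
$-tv=\theta(s'u-t'v)+(1-\theta)(-su)$. By convexity,
\[
e^{-2tv}\le e^{2(s'u-t'v)}+e^{-2su}.
\]
The first term on the right is integrable near $0$, so
$\cJ(su)\subset\cJ(tv)$. As this holds for all $s>t>0$, we get $(2')$.
\end{proof}

\subsection{Lelong numbers and generalized Lelong numbers}

\begin{Prop}\label{p:lelong}
Condition $(0')$ implies $(1')$ and $(4')$.
\end{Prop}

Both implications rest on the following lemma. For $F=\mathrm{id}$ and
$g=0$ it is the familiar fact that $\nuL(h,0)\le n$ when $e^{-2h}$ is
integrable.

\begin{Lemma}\label{l:jensen}
Let $g$ and $h$ be psh germs such that $e^{2(g-h)}$ is integrable near
$0$, and let $F$ be a finite map of degree $d$. Then
\[
\nu_{\log|F|}(h)\le\nu_{\log|F|}(g)+nd.
\]
\end{Lemma}

\begin{proof}[Proof of Proposition~\ref{p:lelong}]
Let $\pi$ be a modification above $0$, and choose coordinates centered
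at $p\in\pi^{-1}(0)$. For $t>0$ put
\[
g=(t+1)\,u\circ\pi+\log|J\pi|,\qquad h=t\,v\circ\pi.
\]
By $(0')$ and the change of variables formula, $e^{2(g-h)}$ is
integrable near $p$. The lemma with $F=\mathrm{id}$ gives
\[
t\,\nuL(v\circ\pi,p)\le(t+1)\,\nuL(u\circ\pi,p)+\ord_pJ\pi+n.
\]
Dividing by $t$ and letting $t\to\infty$ proves $(1')$.

Next apply the lemma at $0\in\C^n$ with $g=(t+1)u$ and $h=tv$. In the
same way we get $\nu_{\log|F|}(v)\le\nu_{\log|F|}(u)$ for every finite
map $F$. Given a tame weight $\varphi$ and $0<\e<1$, take
$\psi=c\log|F|$ with $\varphi\preceq\psi\preceq(1-\e)\varphi$, as in
Lemma~\ref{l:weights}~(ii). By (F5),
\[
\nu_\varphi(u)\ge\nu_\psi(u)\ge\nu_\psi(v)\ge(1-\e)^{n-1}\nu_\varphi(v).
\]
Letting $\e\to0$ proves $(4')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:jensen}]
Take a proper representative $F:U\to B$ so small that $JF$ is bounded on
$U$ and that $g$, $h$ and $e^{2(g-h)}$ are integrable on $U$. For small
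$r>0$,
\[
\mu_r=\frac{|JF|^2}{d\cdot\lambda(B_r)}\,\lambda\big|_{F^{-1}(B_r)}
\]
is a probability measure, and $\mu_r\le Cr^{-2n}\lambda$ with $C$
independent of $r$. By the change of variables formula, the mean value
of $F_*g$ on $B_r$ is $d\cdot\int g\,d\mu_r$. Hence (F5) gives
\[
\nu_{\log|F|}(g)=\lim_{r\to0}\frac{d}{\log r}\int g\,d\mu_r,
\]
and likewise for $h$. By Jensen's inequality,
\[
2\int(g-h)\,d\mu_r\le\log\int e^{2(g-h)}\,d\mu_r\le-2n\log r+O(1).
\]
Multiply by the positive number $-d/(2\log r)$ and let $r\to0$.
\end{proof}

\subsection{Proof of Theorems A and A$'$}
Suppose that $(1')$ holds for compositions of blow-ups of points. Then
$(3')$ holds by Proposition~\ref{p:types}. Condition $(3')$ implies
$(0')$ by Proposition~\ref{p:int}. By Proposition~\ref{p:lelong}, $(0')$
implies $(4')$, and it implies $(1')$ for all modifications above $0$.
Finally, $(0')$ and $(2')$ are equivalent by Proposition~\ref{p:mult}.
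This proves Theorem~A$'$.

For $i=1,\dots,4$, condition $(i)$ says that $(i')$ holds for both pairs
$(u,v)$ and $(v,u)$. Theorem~A follows.\qed

\end{document}
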